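# Du Val del Pezzo surfaces with equivariant α-invariant greater than one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all pairs $(X,G)$, where $X$ is a del Pezzo surface with at worst Du Val singularities and $G\subset\operatorname{Aut}(X)$ is finite, such that $\alpha_G(X)>1$. We compute $\alpha_G(X)$ for every such pair. Exactly eight values occur, and the smallest is $4/3$. The smooth case solves a problem of Cheltsov and Wilson.

## 1. Introduction

We work over $\mathbb C$. Let $X$ be a del Pezzo surface with at worst Du Val singularities. Put $H=-K_X$ and $d=H^2$. For a finite group $G\subset\operatorname{Aut}(X)$, let $\mathcal D$ be the set of $G$-invariant effective $\mathbb Q$-divisors $D\sim_{\mathbb Q}H$. Tian's invariant is
$$\alpha=\alpha_G(X)=\inf_{D\in\mathcal D}\operatorname{lct}(X,D).$$

### Previous results

Cheltsov and Wilson [CW] classified the *smooth* surfaces $X$ that admit *some* $G$ with $\alpha>1$. In degrees 1 and 2 they also found the possible values of $\alpha$ when $G$ contains the Bertini or Geiser involution. They posed, and left open, the problem of finding all groups $G$ with $\alpha>1$.

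For $\mathbb P^2$ these groups were found by Markushevich and Prokhorov [MP]. For $\mathbb P^1\times\mathbb P^1$ they were found by Loginov, Przyjalkowski and Trepalin [LPT]. That paper treats smooth surfaces with $d\ge6$, and shows in general that $\alpha>1$ is equivalent to maximal $G$-coregularity. Cheltsov [Ch] computed $\alpha$ for several large groups. The coregularity of Du Val del Pezzo surfaces without a group action was computed in [LT].

### New results

We improve the main theorem of [CW] in three ways: we allow Du Val singularities, we find all the groups, and we compute $\alpha$ for each of them. We make no assumption on the invariant Picard rank.

Let $C_n$ be the cyclic group of order $n$. Put $\omega=e^{2\pi i/3}$, $\varepsilon=e^{2\pi i/5}$ and
$$q_j=x^2+\omega^jy^2+\omega^{2j}z^2\qquad(j=0,1,2).$$

**Theorem A.** *Let $d\ge2$. Then $\alpha>1$ if and only if $(X,G)$ is isomorphic to a pair in the following list. The label gives the degree.*

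**(9)** $X=\mathbb P^2$. Either $G=\mathrm{PSL}_2(\mathbb F_7)$ and $\alpha=4/3$, or $G$ is $\mathfrak A_6$ or a Hessian group of order $72$ or $216$, and $\alpha=2$.

**(8)** $X=\mathbb P^1\times\mathbb P^1$. The subgroup $G_0\subset G$ preserving each ruling has projections $G_1,G_2\in\{\mathfrak A_4,\mathfrak S_4,\mathfrak A_5\}$, and is not conjugate into the diagonal $\mathrm{PGL}_2$. Write $G_0=G_1\times_QG_2$ as a fibre product. Then $\alpha=3/2$ if $G_0\cong\mathfrak A_5$, and $\alpha=2$ if $Q\cong\mathfrak S_3$. Otherwise $\alpha=2,3,6$ according as the smaller of $G_1,G_2$ is $\mathfrak A_4,\mathfrak S_4,\mathfrak A_5$.

**(5)** $X$ is smooth. Either $G=\mathfrak S_4$ and $\alpha=4/3$, or $G\in\{\mathfrak A_5,\mathfrak S_5\}$ and $\alpha=2$.

**(4a)** $X=\{\sum\varepsilon^jx_j^2=\sum\varepsilon^{-j}x_j^2=0\}\subset\mathbb P^4$ and $G\supset C_2^4\rtimes C_5$. Here $\alpha=2$.

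**(4b)** $X=\{q_1+s^2=q_2+t^2=0\}\subset\mathbb P^4$. The group $G$ contains all automorphisms of order 3 and interchanges the hyperplanes $s=0$ and $t=0$. There are four conjugacy classes of such groups, of orders $24,48,48,96$. For the first $\alpha=3/2$, and for the others $\alpha=2$.

**(3a)** $X$ is the Clebsch cubic. Either $G=C_5\rtimes C_4$ and $\alpha=3/2$, or $G\in\{\mathfrak A_5,\mathfrak S_5\}$ and $\alpha=2$.

**(3b)** $X=\{x_1^3+\dots+x_4^3=0\}$. The image $\bar G$ of $G$ in $\mathfrak S_4$ fixes no index, and the diagonal subgroup of $G$ fixes no ratio $x_i/x_j$ with $i\ne j$. Here $\alpha=4$ if $\bar G\supset\mathfrak A_4$, and $\alpha=2$ otherwise.

**(2a)** $X=\{t^2=x^3y+y^3z+z^3x\}\subset\mathbb P(1,1,1,2)$, and the image of $G$ in $\mathrm{PGL}_3$ is $C_7\rtimes C_3$. Here $\alpha=15/8$.

**(2b)** $X=X_\mu=\{t^2=q_1q_2+\mu q_0^2\}$ with $\mu\in\mathbb C$. The group $G$ contains the group $\mathfrak A_4$ generated by sign changes and cyclic permutations of $x,y,z$. If $\mu=0$, it also interchanges the conics $q_1=0$ and $q_2=0$. Here $\alpha=3/2$ if $\mu=-1$, and $\alpha=2$ otherwise.

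Now let $d=1$. Write $X\subset\mathbb P(1,1,2,3)$ as
$$t^2=\Phi(z):=z^3+f_4(x,y)z+f_6(x,y).$$
Every automorphism can be written uniquely as $(g(x,y):z:t)$. Thus $\operatorname{Aut}(X)$ is the subgroup of $\mathrm{GL}_2$ fixing $f_4$ and $f_6$, and $-I$ is the Bertini involution. Below, $q$ and $r$ denote binary forms of degrees 2 and 3, possibly zero. A form is *invariant* if it is fixed by $G$.

**Theorem B.** *Let $d=1$. Then $\alpha>1$ if and only if $G$ is non-abelian and none of the following holds:*

- **(E1)** $f_4=ax^2y^2$ and $f_6=bx^3y^3$ in suitable coordinates;
- **(E2)** $\Phi(q)=0$ for an invariant $q$;
- **(E3)** $\Phi=z^3+r^2$ for an invariant $r$.

*In that case $\alpha$ is given by the first applicable line below. In (i) and (iii), $x,y$ range over all coordinates in which $G$ consists of monomial matrices.*

- **(i)** $\alpha=4/3$ if $x^2y^2$ divides $f_4$ and $f_6$.
- **(ii)** $\alpha=3/2$ if $\Phi=r^2+(z-q)^2(z+2q)$ with $q,r$ invariant.
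- **(iii)** $\alpha=5/3$ if $xy$ divides $f_4$ and $f_6$, or if $\Phi(q)=cx^3y^3$ for an invariant $q$ and a constant $c$.
- **(iv)** $\alpha=2$ otherwise.

Each of (E1)–(E3), (i) and (ii) forces $X$ to be singular.

**Corollary C.** *If $\alpha>1$, then*
$$\alpha\in\{4/3,\ 3/2,\ 5/3,\ 15/8,\ 2,\ 3,\ 4,\ 6\},$$
*and all eight values occur.*

**Corollary D.** *A singular $X$ admits a finite group with $\alpha>1$ if and only if one of the following holds:*

- *$X$ is $X_{-1}$, $X_0$ or $X_{-1/4}$, which have three, four and six nodes respectively;*
- *$d=1$, the group $\operatorname{Aut}(X)$ is finite and non-abelian, and $\Phi$ has no $\operatorname{Aut}(X)$-invariant root $q$.*

The theorems also correct the last two examples in the introduction of the arXiv version of [CW]. The group $\mathfrak S_4$ in case (5) is missing there. Also, the surface $t^2=z^3+xy(x^4-y^4)$ with its full automorphism group has $\alpha=2$, not $5/3$.

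Our use of Nadel vanishing and convexity follows [Ch, CW], as do several auxiliary curves in degrees 1 and 2. Lemma 2.3 is an equivariant form of the classical Newton polygon method. We use the description of automorphism groups in [DI], and standard facts on pairs from [Ko].

## 2. Tools

Enlarging $G$ does not decrease $\alpha$. A *$G$-prime curve* is the reduced sum of one orbit of irreducible curves. For an invariant curve $C$ put
$$\tau(C)=\sup\{c: H-cC\text{ is $\mathbb Q$-linearly equivalent to an effective $\mathbb Q$-divisor}\}.$$
Averaging over $G$ gives $\alpha\le1/\tau(C)$. In particular, $\alpha\le1$ if an invariant curve lies in a member of $|H|$. If $d\ge2$, a fixed point on $X$ gives an invariant member of $|H|$, by complete reducibility.

An effective combination of disjoint $(-1)$-curves is the only effective $\mathbb Q$-divisor in its class. Hence, if $N$ is such a combination and has no component in $C$, then
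$$H\sim_{\mathbb Q}cC+N\quad\Longrightarrow\quad\tau(C)=c.\tag{1}$$

**Lemma 2.1.** *Let $S$ be a projective surface with Du Val singularities, and let $B\ge0$ be a $\mathbb Q$-divisor with coefficients less than 1. If $L$ is Cartier and $L-K_S-B$ is ample, then the finite set $\operatorname{Nklt}(S,B)$ imposes independent conditions on $|L|$.*

*Proof.* Nadel vanishing [La, §9.4] gives $H^1(\mathcal J(S,B)\otimes L)=0$. ∎

**Lemma 2.2.** *Let $D,\Delta\in\mathcal D$. Suppose that $(X,\lambda\Delta)$ is klt at $P$ and $(X,\lambda D)$ is not. Then there is $D'\in\mathcal D$ whose support omits a $G$-prime component of $\Delta$, such that $(X,\lambda D')$ is not klt at $P$.*

*Proof.* Take the largest $c$ with $D\ge c\Delta$. Then $c<1$, and $D'=(D-c\Delta)/(1-c)$ works. ∎

Let $u_1,u_2$ be coordinates at a smooth point $P$. For coprime positive integers $m,n$, let $v=v_{m,n}$ be the monomial valuation with $v(u_1)=m$ and $v(u_2)=n$. If $B,Z\ge0$ have no common component, then
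$$(B\cdot Z)_P\ge\frac{v(B)\,v(Z)}{mn}.\tag{2}$$
This follows by substituting $u_1=w_1^m$, $u_2=w_2^n$ and comparing multiplicities.

Recall that a non-klt point of $B$ on a smooth surface has multiplicity at least 1.

**Lemma 2.3.** *Let a finite group $\Gamma$ act faithfully on a smooth surface germ $(S,P)$. Let $B\ge0$ be $\Gamma$-invariant with coefficients less than 1, and suppose $(S,B)$ is not klt at $P$.*

*(a) If $\Gamma$ preserves no tangent direction, then $\operatorname{mult}_PB\ge2$.*

*(b) Suppose $\Gamma$ acts diagonally on $u_1,u_2$. Let $B^\circ$ be $B$ with the coordinate axes removed. Then for some $(m,n)$, either*
$$v(B)\ge m+n,$$
*or*
$$v(B^\circ)>mn\quad\text{and}\quad u_1^n/u_2^m\text{ is $\Gamma$-invariant}.$$
*The second alternative forces $\Gamma$ to be cyclic. If $m=n=1$, it forces $\Gamma$ to act by scalars.*

*Proof.* (a) Suppose the multiplicity is less than 2, and blow up $P$. The non-klt locus of the log pull-back is finite and non-empty. By the Kollár–Shokurov connectedness theorem it is one point. This point is an invariant tangent direction.

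(b) Suppose the first alternative never holds. Blow up $P$, and then nodes of the total transform of $u_1u_2=0$, until the strict transform $\tilde B$ of $B^\circ$ avoids all nodes. The process stops by the Euclidean algorithm, applied to the orders of $u_1,u_2$ on each branch of $B^\circ$.

Each exceptional curve $E$ corresponds to some $v_{m,n}$ and has coordinate $u_1^n/u_2^m$. Its coefficient in the log pull-back is $v(B)-m-n+1<1$. As in (a), the non-klt locus is a single $\Gamma$-fixed point $P'$ on some $E$. It is not a node, because the log pull-back has normal crossings there. So the coordinate $u_1^n/u_2^m$ is finite and non-zero at $P'$, and is therefore $\Gamma$-invariant.

Raising the coefficient of $E$ to 1 makes the pair not log canonical at $P'$. Inversion of adjunction gives $\tilde B\cdot E>1$. The initial form of a curve germ is a monomial times a product of binomials $u_1^n-cu_2^m$. Each binomial has weight $mn$ and accounts for one intersection with $E$. Thus $v(B^\circ)\ge mn\,(\tilde B\cdot E)>mn$.

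Finally, the kernel of the character $u_1^n/u_2^m$ of the diagonal torus is isomorphic to $\mathbb C^*$. ∎

**Lemma 2.4.** *In Lemma 2.3(b), suppose $\Gamma$ does not act by scalars. Let $Z$ be a curve with no component in $B$, such that*
$$v(Z)\ge\min(3m,2n)+\min(m,2n)\quad\text{for all }(m,n).$$
*Then $(B\cdot Z)_P\ge4$.*

*Proof.* The right side is $4m$, $m+2n$ or $4n$. Each of these is at least $4mn/(m+n)$, and is at least 4 unless $m=n=1$. Apply (2) in each alternative of Lemma 2.3(b). ∎

**The scheme for lower bounds.** To prove $\alpha\ge\alpha_0$, fix a rational $\lambda$ with $1\le\lambda<\alpha_0$. There are two steps.

- *Curves.* We show that $\tau(C)\le1/\alpha_0$ for all $G$-prime curves $C$. Then $\Sigma=\operatorname{Nklt}(X,\lambda D)$ is finite for every $D\in\mathcal D$, including any divisor produced by Lemma 2.2.
- *Points.* We assume $\Sigma\neq\varnothing$ and reach a contradiction. If $\alpha_0\le2$, then $\Sigma$ imposes independent conditions on $|H|$ by Lemma 2.1.

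## 3. Degree one

An abelian $G$ preserves a member of $|H|$. So assume $G$ is non-abelian. It then preserves no member.

### 3.1. Upper bounds

The divisor $\frac12\operatorname{div}(z)$ gives $\alpha\le2$. In (E2), $\operatorname{div}(z-q)$ is a double curve. In (E3), $\operatorname{div}(t-r)$ is a triple curve. Both give $\alpha\le1$. In (ii), $\operatorname{div}(t-r)$ has a double component, so $\alpha\le3/2$.

The chart $y=1$ is a double cover of $\mathbb A^2$ branched along $\Phi=0$. Suppose that on this chart $\Delta\in\mathcal D$ is pulled back from $\mathbb A^2$. By the ramification formula, a monomial valuation on $\mathbb A^2$ with weights $(m,n)$ gives
$$\alpha\le\frac{m+n-v(\Phi)/2}{v(\Delta)}.$$
This yields the remaining bounds.

| Case | $2\Delta$ | Coordinates | Weights | $v(\Phi)\ge$ | $\alpha\le$ |
|---|---|---|---|---|---|
| (E1) | $\operatorname{div}(xy)$ | $x,\ z$ | $1,1$ | $3$ | $1$ |
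| (i) | $\operatorname{div}(xy)$ | $x,\ z$ | $3,2$ | $6$ | $4/3$ |
| (iii), first condition | $\operatorname{div}(xy)$ | $x,\ z$ | $3,1$ | $3$ | $5/3$ |
| (iii), second condition | $\operatorname{div}(z-q)$ | $x,\ z-q$ | $1,3$ | $3$ | $5/3$ |

From now on (E1)–(E3) fail, and $\alpha_0$ is the value asserted in Theorem B.

### 3.2. Preliminaries for the lower bound

**Lemma 3.1.** *Suppose $G$ is monomial, with diagonal subgroup $A$. For every $\operatorname{diag}(a,b)\in A$, the order of $a/b$ divides 4 or 6. Moreover, either $A$ contains $\operatorname{diag}(\omega,\omega^{-1})$, or it contains $-I$ and one of $\operatorname{diag}(-1,1)$, $\operatorname{diag}(i,-i)$.*

*Proof.* Since (E1) fails, $f_4$ or $f_6$ contains a monomial $x^jy^k$ with $j\ne k$. It also contains $x^ky^j$, because $G$ has an antidiagonal element. Hence $(a/b)^{j-k}=1$, where $|j-k|\in\{2,4,6\}$.

The group $A$ is not scalar, so it has an element with $a/b=\omega$ or $a/b=-1$. Its commutator with an antidiagonal element is $\operatorname{diag}(a/b,b/a)$. This settles the first case and gives $-I\in A$ in the second. In the second case $a^2I$ fixes $f_6$, which is non-zero because (E2) fails. So $a^{12}=1$, and the cube of our element is $\pm\operatorname{diag}(-1,1)$ or $\pm\operatorname{diag}(i,-i)$. ∎

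Let $C$ be $G$-prime with $\tau(C)>1/2$. Then $H\cdot C=1$ and $C\notin|H|$. So $C$ avoids the base point of $|H|$ and maps isomorphically onto $\mathbb P^1$. Thus
$$C=\{z=q,\ t=r\}\quad\text{with $q,r$ invariant}.\tag{3}$$

Suppose $\Sigma$ is finite and non-empty. It imposes independent conditions on the pencil $|H|$, which has no invariant member. So $\Sigma$ is an orbit $\{P_1,P_2\}$ whose points lie on distinct members $F_1,F_2$. In coordinates with $F_1=\{x=0\}$ and $F_2=\{y=0\}$, the group $G$ is monomial and $A$ fixes $P_1$.

### 3.3. The case $-I\notin G$

Generators of a Klein four-subgroup of $\mathrm{PGL}_2$ lift to anticommuting matrices. So the image of $G$ in $\mathrm{PGL}_2$ contains no such subgroup, and is dihedral of order $2n$ with $n$ odd. By Lemma 3.1, $n=3$ and $\operatorname{diag}(\omega,\omega^{-1})\in A$. In particular, $xy=0$ is the only invariant pair of points in $\mathbb P^1$.

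The group $A$ has odd order, so $G$ contains an antidiagonal involution. After rescaling, this involution swaps $x$ and $y$, and
$$f_4=ax^2y^2,\qquad f_6=x^6+y^6+bx^3y^3.$$
The diagonal entries of elements of $A$ are then cube roots of unity. So $r_0=x^3+y^3$ is invariant, and $X$ is given by
$$t^2-r_0^2=\prod_{j=1}^3(z-c_jxy),\qquad c_1+c_2+c_3=0.$$
A triple root is excluded by (E3). A double root $c_jxy$ is invariant, and then $\alpha_0\le3/2$ by (ii).

*Curves.* In (3), $q$ is a multiple of $xy$ and $r$ is a multiple of $r_0$. So $C$ is one of the curves $L_j^\pm=\{z=c_jxy,\ t=\pm r_0\}$.

If $c_j$ is a simple root, the Jacobian criterion shows that $L_j^\pm$ lie in the smooth locus, so they are $(-1)$-curves. Since $L_j^++L_j^-\sim2H$, formula (1) gives $\tau(L_j^\pm)=1/2$. If $c_1=c_2$, then $2L_1^\pm+L_3^\pm\sim3H$ gives $\tau(L_1^\pm)=2/3$.

*Points.* The point $P_1$ is fixed by $\operatorname{diag}(\omega,\omega^{-1})$. Hence $P_1=(0:1:0:\pm1)$ and $P_2=(1:0:0:\pm1)$, with the same sign. These points are smooth and lie on each $L_j^\pm$ with that sign.

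Take $\Delta=\frac13\sum_jL_j^\pm$. Near $P_1$, the divisor $3\Delta$ is given by $\prod(z-c_jx)=0$, so $(X,\lambda\Delta)$ is klt there. By Lemma 2.2 we may assume that $D$ omits some $L_j^\pm$. Then
$$1=D\cdot L_j^\pm\ge2\operatorname{mult}_{P_1}D\ge2/\lambda>1,$$
a contradiction.

### 3.4. The case $-I\in G$

In (3) we would have $r=0$, which gives (E2). This settles the curve step.

The Bertini involution fixes $P_1$, so $P_1=(0:1:z_0:0)$. If $\operatorname{diag}(\omega,\omega^{-1})\in A$, then $z_0=0$, so $f_6$ contains neither $y^6$ nor $x^6$. This gives (E1). By Lemma 3.1, two cases remain.

**Case 1: $\operatorname{diag}(i,-i)\in A$.** Then $z_0=0$ and
$$f_4=a_0x^4+a_1x^2y^2+a_2y^4,\qquad f_6=xy(b_0x^4+b_1x^2y^2+b_2y^4).$$
By symmetry, $a_0=0$ if and only if $a_2=0$, and likewise for $b_0,b_2$. Since (E1) fails, $(a_2,b_2)\ne(0,0)$. So $X$ is smooth at $P_1$.

If $a_2=0$, then $\alpha_0\le5/3$, and $F_1$ has an ordinary cusp at $P_1$, of threshold $5/6$. By Lemma 2.2 with $\Delta=\frac12(F_1+F_2)$, we may assume that $D$ omits $F_1$. Then $1=D\cdot F_1\ge2/\lambda$, a contradiction.

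Let $a_2\ne0$. For a constant $c$,
$$\Phi(cxy)=xy\big((ca_2+b_2)y^4+(c^3+ca_1+b_1)x^2y^2+(ca_0+b_0)x^4\big).$$
Put $c_1=-b_2/a_2$, $c_2=-b_0/a_0$ and $Z_j=\{z=c_jxy\}$. The curve $Z_j$ is the only member of the invariant pencil $\langle z,xy\rangle$ that is singular at $P_j$. So $G$ permutes $Z_1,Z_2$ transitively.

If $c_1=c_2$, then $q=c_1xy$ is invariant and $\Phi(q)=ex^3y^3$, with $e\neq0$ since (E2) fails. So $\alpha_0\le5/3$, and $Z_1$ is irreducible with ordinary cusps at $P_1$ and $P_2$. By Lemma 2.2 with $\Delta=\frac12Z_1$, we may assume that $D$ omits $Z_1$. Then $2=D\cdot Z_1\ge4/\lambda$, a contradiction.

If $c_1\ne c_2$, then $Z=Z_1+Z_2\in|4H|$ is $G$-prime. In the local coordinates $x,t$ at $P_1$, its equation is
$$(t^2-ex^3-e'x^5)(t^2-e''x-\cdots)=0,\qquad e'e''\ne0,$$
where the dots denote higher powers of $x$. This is a singularity of type $D_5$ or $D_7$, so its threshold exceeds $1/2$. By Lemma 2.2 with $\Delta=\frac14Z$, we may assume that $D$ omits $Z$. Then $(D\cdot Z)_{P_1}\le2$. But $\operatorname{diag}(i,-i)$ acts by $(x,t)\mapsto(-x,-it)$, so Lemma 2.4 gives $\lambda(D\cdot Z)_{P_1}\ge4$. This is a contradiction.

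**Case 2: $\operatorname{diag}(-1,1)\in A$.** Now $f_4$ and $f_6$ are forms in $x^2,y^2$. There is a unique $q\in\langle x^2,y^2\rangle$ such that $Z=\{z=q\}$ contains $P_1$ and $P_2$. By uniqueness it is invariant. We have
$$\Phi(q)=x^2y^2(ey^2+e'x^2).$$
Here $ee'\ne0$, by symmetry and because (E2) fails.

Put $\zeta=z-q$. Near $P_1$, the surface is
$$t^2=\zeta^ke_1(\zeta)+x^2e_2(x^2,\zeta),$$
where $e_1,e_2$ are units and $k\in\{1,2,3\}$.

If $k=1$, then $X$ is smooth at $P_1,P_2$, and $Z$ is irreducible with nodes there. By Lemma 2.2 with $\Delta=\frac12Z$, we may assume that $D$ omits $Z$. Then $2=D\cdot Z\ge4/\lambda$, a contradiction.

Let $k\ge2$. If $k=3$, then $f_4(0,1)=f_6(0,1)=0$. By evenness and symmetry (i) holds, so $\alpha_0=4/3$. In both cases, therefore, $\lambda<4/k$.

Absorb the units into $x$ and $\zeta$, so that $t^2=x^2+\zeta^k$. The sign changes of $x$ and of $t$ still preserve $D$. Consider the local cover
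$$t=\tfrac12(u_1^k+u_2^k),\qquad x=\tfrac12(u_1^k-u_2^k),\qquad\zeta=u_1u_2.$$
It has degree $k$ and is étale outside the origin. So a pair is klt at $P_1$ if and only if its pull-back is klt at the origin.

The curve $F_1$ pulls back to a union $\hat F$ of $k$ distinct lines. Hence $(X,\frac\lambda2(F_1+F_2))$ is klt at $P_1$, and we may assume that $D$ omits $F_1$. The pull-back $\hat D$ then satisfies
$$k\operatorname{mult}_0\hat D\le(\hat D\cdot\hat F)_0=k(D\cdot F_1)_{P_1}\le k.$$
On the other hand, $\hat D$ is invariant under the swap of $u_1,u_2$ and under $\operatorname{diag}(e^{\pi i/k},e^{-\pi i/k})$. These have no common eigenvector. Lemma 2.3(a) gives $\lambda\operatorname{mult}_0\hat D\ge2$, a contradiction. This proves Theorem B. ∎

## 4. Degree two

Write $X$ as $t^2=f(x,y,z)$, and let $\bar G$ be the image of $G$ in $\mathrm{PGL}_3$.

### 4.1. The list

Suppose $\alpha>1$. Then $\bar G$ is irreducible. By Blichfeldt's classification (see [DI]), every primitive finite subgroup of $\mathrm{PGL}_3$ contains an irreducible imprimitive subgroup, namely $\mathfrak A_4$ or $C_3^2$. So in suitable coordinates $\bar G$ contains the cyclic permutation $\sigma$ and a non-trivial diagonal group $A$ normalized by $\sigma$.

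With each monomial, $f$ contains its cyclic shifts, and $A$ acts on all of them by the same character. A monomial of type $x^2yz$ would force $A=1$. One of type $x^4$ or $x^2y^2$ makes $A$ a 2-group, so $A$ contains the group $V\cong C_2^2$ of sign changes. One of type $x^3y$ forces $A=C_7$.

In the last case, $x^3y$ and $xy^3$ cannot both occur, so $f$ defines the Klein quartic. Then $\bar G$ is $C_7\rtimes C_3$, which is (2a), or $\mathrm{PSL}_2(\mathbb F_7)$, which contains $\mathfrak A_4$.

We may thus assume $\bar G\supset V\rtimes\langle\sigma\rangle=\mathfrak A_4$. Then $f$ is a quadratic form in $q_0,q_1,q_2$ and an eigenvector of $\sigma$. So $f=aq_j^2+bq_kq_l$ with $\{j,k,l\}=\{0,1,2\}$. Since $f$ is reduced, $b\neq0$. The map $\operatorname{diag}(1,\omega^2,\omega)$ normalizes $\mathfrak A_4$ and permutes the $q_j$ cyclically, so we may take $X=X_\mu$.

The preimage of $\mathfrak A_4$ in $\operatorname{Aut}(X)$ is $\mathfrak A_4\times C_2$. The group $G$ meets it in a subgroup of index at most 2, so $G\supset\mathfrak A_4$. If $\mu=0$ and $G$ preserves the conic $q_1=0$, then the double curve $\operatorname{div}(q_1)$ gives $\alpha\le1$. So we are in case (2b).

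Explicitly,
$$f=(1+\mu)(x^4+y^4+z^4)+(2\mu-1)(x^2y^2+y^2z^2+z^2x^2).$$
This quartic is singular exactly for $\mu=-1,0,-1/4$. Its nodes are then the $\mathfrak A_4$-orbits of $(1:0:0)$, $(1:1:1)$ and $(0:1:1)$ respectively.

We always have $\alpha\le2$, by $\operatorname{div}(t)$. If $C$ is $G$-prime with $\tau(C)>1/2$, then $H\cdot C\le3$, so its image is an invariant plane curve of degree at most 3.

If $\Sigma$ is finite and non-empty, it maps injectively to an invariant set of at most three points. In both (2a) and (2b) this set consists of the coordinate points. Then $Z=\operatorname{div}(xyz)$ is $G$-invariant. We let $P\in\Sigma$ be the point over $(1:0:0)$.

### 4.2. Case (2a)

The group $C_7$ acts on $x,y,z$ with weights $4,2,1$. The only invariant plane curve of degree at most 3 is $xyz=0$. Its preimage $Z$ is $G$-prime of degree 6. This settles the curve step.

In the local coordinates $z,t$ at $(1:0:0:0)$, the curve $Z$ is $z(t^2-z^3)=0$, of threshold $5/8$. So $\alpha\le15/8$. For $\lambda<15/8$, we may assume that $D$ omits $Z$, and then $(D\cdot Z)_P\le2$. The group $C_7$ acts on $z,t$ with the distinct weights $-3,-1$. This contradicts Lemma 2.4.

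### 4.3. Case (2b)

*Curves.* Suppose $\tau(C)>1/2$. The image of $C$ is a conic $q_j=0$ or the triangle $xyz=0$.

The preimage of $q_0=0$ is irreducible of degree 4, since $f$ has simple zeros on this conic. So this case does not occur.

If the image is $q_1=0$ or $q_2=0$, then $\mu\ne0$. The preimage consists of two smooth rational curves $C,C'$, given by $t=\pm\sqrt\mu\,q_0$. They have degree 2 and avoid the nodes. So $C'^2=0$ and $C\cdot C'=4$. Intersecting with the nef curve $C'$ gives $\tau(C)\le1/2$.

If the image is the triangle, then $f(0,y,z)$ is the square of a $V$-invariant form. This forces $\mu=-1/4$. In that case $Z=T+T'$, where $T,T'$ are the $\mathfrak A_4$-orbits of the two curves
$$x=0,\qquad t=\pm\tfrac{\sqrt3}2(y^2-z^2).$$
Each orbit consists of three disjoint smooth rational curves of degree 1, and each of these passes through two nodes. Hence $T,T'$ are nef, $T^2=T'^2=0$, and $T\cdot T'=9$. So $\tau(C)\le1/3$.

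Thus $\tau(C)\le1/2$ for every $G$-prime curve.

*Points, $\mu\ne-1$.* The point $P$ is smooth, with local coordinates $y,z$ on which the non-cyclic group $V$ acts diagonally. By Lemma 2.3(b), it suffices to prove $v(D)\le(m+n)/2$, where $v(y)=m$ and $v(z)=n$.

If $\mu\ne-1/4$, then $Z$ is $G$-prime, with local equation $yz=0$. By Lemma 2.2 with $\Delta=\frac13Z$, we may assume that $D$ omits $Z$. Then $(D\cdot Z)_P\le2$, and (2) gives
$$v(D)\le\frac{2mn}{m+n}\le\frac{m+n}2.$$

If $\mu=-1/4$, write $D=cT+c'T'+D'$, where $D'$ has no component in $Z$. We may assume that $T=\{z=0\}$ and $T'=\{y=0\}$ near $P$. Since $\Sigma$ has three points,
$$(D'\cdot T)_P\le1-3c',\qquad(D'\cdot T')_P\le1-3c.$$
By (2), $v(D')\le m(1-3c')$ and $v(D')\le n(1-3c)$. Averaging these two bounds gives
$$v(D)=cn+c'm+v(D')\le\frac{m+n}2.$$
Hence $\alpha=2$ whenever $\mu\ne-1$.

*Points, $\mu=-1$.* Let $E$ be the sum of the three exceptional curves of the minimal resolution. The sections $xy,yz,zx,t$ show that $2H-E$ is base point free. So the coefficient $c$ of $E$ in the pull-back of $D$ satisfies
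$$0\le(H-cE)\cdot(2H-E)=4-6c.$$
Equality holds for $\frac13Z$, which is invariant because $G$ permutes the nodes. So $\alpha\le3/2$.

For $\lambda<3/2$ we have $\lambda c<1$. By connectedness, the non-klt locus over $P$ is one $V$-fixed point. But the exceptional curve is the conic $t^2=-3(y^2+z^2)$, on which the sign changes of $y$ and $z$ have no common fixed point. Hence $\alpha=3/2$. ∎

## 5. Degree at least three: reductions

Let $X\subset\mathbb P^d$ be singular, with $d\ge3$. Suppose a hyperplane contains all the singular points. Its $G$-average has coefficient at least 1 along each exceptional curve of the minimal resolution, so $\alpha\le1$.

Distinct singular points give orthogonal roots in a root system of rank at most $9-d$. For $d=4,3$ this system is $D_5$, $E_6$ respectively. So there are at most four singular points. They lie in a hyperplane unless $X$ is a cubic with four non-coplanar singular points. That surface is the Cayley cubic $\sum_{i<j<k}x_ix_jx_k=0$, whose automorphism group $\mathfrak S_4$ preserves the plane $\sum x_i=0$. **So from now on $X$ is smooth.**

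If $d\in\{6,7\}$ or $X=\mathbb F_1$, the union of the $(-1)$-curves lies in a member of $|H|$. If $d\in\{3,4\}$, the tables of [DI] give an $\operatorname{Aut}(X)$-invariant hyperplane unless $X$ is one of the four surfaces in (3a), (3b), (4a), (4b); see [CW, §§5–6].

**Lemma 5.1.** *Let $d\in\{3,4\}$, and suppose no invariant curve lies in a hyperplane. Let $C$ be $G$-prime with $\tau(C)>1/2$. If $d=3$, then $C$ is a pair of skew lines. If $d=4$, then $C$ is a smooth rational quartic and $|G|\le24$. In both cases $\tau(C)=2/3$.*

*Proof.* The hypothesis excludes fixed points and invariant lines on $X$.

The class $M=2H-C$ is big. The negative part of its Zariski decomposition is supported on disjoint $(-1)$-curves. So the positive part $M_+$ is an integral, invariant, nef and big class. The Hodge index theorem and adjunction give
$$0<dM_+^2\le(H\cdot M_+)^2,\qquad M_+^2\equiv H\cdot M_+\pmod2.$$
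Hence $H\cdot M_+\ge3$. Also $H\cdot C\le2d-H\cdot M_+$ and $C^2=M^2$.

*The case $d=3$.* If $H\cdot C=3$, then $M=M_+$ and $C^2\in\{1,3\}$. The value 3 would give $C\sim H$. So $C^2=1$. The square of an orbit of three lines is divisible by 3, so $C$ is a twisted cubic. Then $|C|$ gives an equivariant contraction to $\mathbb P^2$ with an invariant line, and hence with a fixed point. Its preimage is a fixed point or an invariant line, which is excluded.

Thus $H\cdot C\le2$, and $C$ is a pair of skew lines. Let $N$ be the sum of the five disjoint lines meeting both. The class $3H-2C-N$ is orthogonal to $H$, $C$ and $N$, so it is zero by the Hodge index theorem. Now (1) gives $\tau(C)=2/3$.

*The case $d=4$.* If $H\cdot M_+=3$, then $M_+^2=1$, and $H-M_+$ is the class of an invariant line. So $H\cdot M_+\ge4$ and $H\cdot C\le4$.

If $H\cdot C\le3$, then $C$ consists of three skew lines, because it spans $\mathbb P^4$. Contracting them gives a del Pezzo surface of degree 7. Its middle $(-1)$-curve lifts to an invariant line, which is excluded.

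Thus $H\cdot C=4$ and $M=M_+$. Since $C\not\sim H$, we get $C^2=2$. The square of an orbit of four lines is divisible by 4. An orbit of two conics would meet in a single point, which would be fixed. So $C$ is a smooth rational quartic.

The system $|C|$ presents $X$ as the blow-up of a smooth quadric in $\mathbb P^3$ at four non-coplanar points. The group $G$ preserves a plane missing these points, so it permutes them faithfully. Hence $|G|\le24$. The planes through three of the points give four disjoint lines on $X$. Their sum $N$ satisfies $3H\sim2C+N$, so again $\tau(C)=2/3$. ∎

## 6. Cubic surfaces

### 6.1. The Clebsch cubic

Here $\mathfrak S_5$ acts by its standard representation. An intransitive subgroup preserves a plane. The transitive subgroups are $\mathfrak S_5$, $\mathfrak A_5$, and the subgroups of $C_5\rtimes C_4$ containing $C_5$.

The group $\mathfrak A_5$ acts irreducibly and has no proper subgroup of index at most 4. So it has no invariant pair of lines and no orbit of length at most 4. Lemmas 5.1 and 2.1 give $\alpha\ge2$ for $\mathfrak A_5$ and $\mathfrak S_5$. The invariant quadric gives equality.

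For the other groups write $X$ as
$$x_0^2x_1+x_1^2x_2+x_2^2x_3+x_3^2x_0=0.$$
The group $C_5\rtimes C_4$ is generated by $\operatorname{diag}(\varepsilon,\varepsilon^3,\varepsilon^4,\varepsilon^2)$ and the cyclic shift. Its subgroups of orders 5 and 10 preserve each of the lines
$$L_1=\{x_0=x_2=0\},\qquad L_2=\{x_1=x_3=0\},$$
so they have $\alpha\le1$.

Let $G=C_5\rtimes C_4$. It acts irreducibly and preserves $L=L_1+L_2$. Lemma 5.1 gives $\alpha\le3/2$ and settles the curve step.

Let $\lambda<3/2$. Since $|\Sigma|\le4$, the set $\Sigma$ is fixed pointwise by $C_5$. So it consists of the four coordinate points. We have $\operatorname{div}(x_0x_1x_2x_3)=2L+Z$, where $Z$ is an orbit of four conics.

At $P=(1:0:0:0)$ use the coordinates $u_1=x_2$ and $u_2=x_3$. Locally,
$$L=\{u_2=0\},\qquad Z=\{u_1(u_2+u_1^2)=0\}.$$
Two blow-ups show that $2L+Z$ has threshold $3/7$ at $P$. Since $\lambda<12/7$, Lemma 2.2 lets us assume that $D$ omits $L$ or $Z$. In the first case, $1=D\cdot L_2\ge2/\lambda$, a contradiction.

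In the second case write $D=cL+D'$, where $D'$ omits $L$. Since $H\cdot Z=8$ and $L\cdot Z=12$, we have $(D'\cdot Z)_P\le2-3c$. Also
$$v(Z)=\min(m+n,3m)\ge\frac{3mn}{m+n}.$$
By (2),
$$v(D)\le cn+\tfrac13(2-3c)(m+n)\le\tfrac23(m+n).$$
This excludes the first alternative of Lemma 2.3(b). The second gives $mn<\lambda v(D')<3mn/v(Z)$. So $v(Z)<3$, and $m=n=1$. But $C_5$ acts on $u_1,u_2$ with the distinct weights $3,1$. Hence $\alpha=3/2$.

### 6.2. The Fermat cubic

We have $\operatorname{Aut}(X)=T\rtimes\mathfrak S_4$, where $T\cong C_3^3$ is diagonal. Put $N=G\cap T$. An index fixed by $\bar G$ gives an invariant plane, so assume there is none. Then $\bar G$ is a 2-group or contains $\mathfrak A_4$.

Call $i,j$ equivalent if $N$ fixes $x_i/x_j$. The resulting partition is $\bar G$-stable, so it is not of type $3+1$. We show that $\alpha\le1$ for the other types with a non-trivial block.

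- *Type $4$.* Here $N=1$. We have $H^1(\bar G,T)=0$, because $\bar G$ is a 2-group or has a normal four-subgroup with no invariants in $T$. So $G$ is conjugate to a group of permutations and preserves a plane.
- *Type $2+1+1$.* Consider the pencil of planes spanned by the two equivalent coordinates. The group $G$ acts on it through a 2-subgroup of $\mathfrak S_3$, so it fixes a member.
- *Type $2+2$*, say $\{1,2\},\{3,4\}$. The group $N$ preserves each of the nine lines in $\operatorname{div}(x_1^3+x_2^3)$. The 2-group $\bar G$ then fixes one of them.

This leaves the groups in (3b). For them, every $N$-invariant linear subspace is a coordinate subspace, and $X$ contains no coordinate point or line. So no invariant curve lies in a plane. Since $N$ is a 3-group, there is no invariant pair of lines either. An invariant set of at most four independent points must have exactly three points, and would span an invariant plane. Lemmas 5.1 and 2.1 give $\alpha\ge2$.

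If $\bar G$ is a 2-group, we may assume that it preserves the partition $\{1,2\},\{3,4\}$. Then $\frac13\operatorname{div}(x_1^3+x_2^3)\in\mathcal D$ has multiplicity 1 at $(1:-1:0:0)$. So $\alpha=2$.

If $\bar G\supset\mathfrak A_4$, then $N=T$, since $T$ is an irreducible $\mathfrak A_4$-module. The divisor $\frac14\operatorname{div}(x_1x_2x_3x_4)$ gives $\alpha\le4$.

The quotient $\pi\colon X\to X/T=\mathbb P^2$ has ramification index 3 over four lines $\ell_i$. Write $D=\pi^*D'$, so that $\deg D'=1/3$. For $\lambda<4$ we must show that $(\mathbb P^2,B)$ is klt, where
$$B=\tfrac23\textstyle\sum\ell_i+\lambda D'.$$
The coefficient of $\ell_i$ is at most $2/3+\lambda/12<1$. The other coefficients are at most $\lambda/6<1$, as no line is invariant.

Since $\deg B<4$, Lemma 2.1 shows that there are at most three non-klt points. The only $\mathfrak A_4$-orbit of that size consists of three non-collinear points outside the $\ell_i$. Intersecting $\lambda D'$ with a general conic through them gives $2\lambda/3\ge3$, a contradiction. So $\alpha=4$. ∎

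## 7. Quartic surfaces

The divisors $\operatorname{div}(\sum x_j^2)$ in (4a) and $\operatorname{div}(q_0)$ in (4b) are $\operatorname{Aut}(X)$-invariant. So $\alpha\le2$.

**The surface (4a).** The group $\operatorname{Aut}(X)$ is generated by the sign changes $C_2^4$ and the dihedral permutations of the coordinates. Suppose $G$ preserves no hyperplane. Then 5 divides $|G|$.

Since $C_2^4$ is an irreducible $C_5$-module, either $G\supset C_2^4$ or $G$ embeds in the dihedral group of order 10. In the second case the five-dimensional representation $H^0(H)$ has a one-dimensional summand, which is excluded. So $G\supset C_2^4\rtimes C_5$.

Such a group acts irreducibly and has order greater than 24. Lemma 5.1 settles the curve step. A non-empty $\Sigma$ would have five points, and $C_2^4$ would fix one of them. But $X$ contains no coordinate point. So $\alpha=2$.

**The surface (4b).** Let $\mathfrak A_4$ be generated by the even sign changes of $x,y,z$ and by
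$$(x:y:z:s:t)\mapsto(y:z:x:\omega s:\omega^2t).$$
Let $W$ be the dihedral group of order 8 generated by the sign changes of $s,t$ and by $(x:y:z:s:t)\mapsto(x:z:y:t:s)$. The group $\operatorname{Aut}(X)$ has order 96, so it equals $\mathfrak A_4\rtimes W$. It preserves
$$\Lambda_1=\{x=y=z=0\},\qquad\Lambda_2=\{s=t=0\}.$$

There is no $G$-invariant hyperplane exactly when $G$ acts irreducibly on both. Irreducibility on $\Lambda_2$ means that the image of $G$ in $\mathfrak S_4\subset\operatorname{Aut}(\Lambda_2)$ contains all elements of order 3. This is equivalent to $G\supset\mathfrak A_4$. Irreducibility on $\Lambda_1$ then means that $G$ interchanges $s=0$ and $t=0$. The corresponding subgroups of $W$ form four conjugacy classes, of orders $2,4,4,8$.

For these groups, $\Lambda_1$ and $\Lambda_2$ are the only proper invariant subspaces. We have $X\cap\Lambda_1=\varnothing$, and $X\cap\Lambda_2$ is one orbit of four points. So no invariant curve lies in a hyperplane. An orbit of independent points would have length 5, which does not divide 96. By Lemmas 5.1 and 2.1, $\alpha=2$ if $|G|>24$, and $\alpha\ge3/2$ if $|G|=24$.

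To obtain equality in the last case, blow up the quadric $\sum_{i<j}y_iy_j=0$ in $\mathbb P^3$ at the four coordinate points. They are not coplanar, and no two lie on a ruling. The result is a smooth quartic del Pezzo surface with an $\mathfrak S_4$-action. By [DI] it is the surface (4b), the only one with an automorphism of order 3.

Its anticanonical system is $\langle y_iy_j\rangle_{i<j}$ modulo the quadric. This is a sum of irreducible representations of dimensions 2 and 3. So $\mathfrak S_4$ is our group of order 24. The plane $\sum y_i=0$ gives an invariant curve $C$ with $3H\sim2C+N$, as in Lemma 5.1. Hence $\alpha=3/2$. ∎

## 8. Degrees five, eight and nine

### 8.1. Degree five

Here $\operatorname{Aut}(X)=\mathfrak S_5$. We have $\alpha_{\mathfrak A_5}(X)=2$ by [Ch, Lemma 5.7]. The sum of the ten lines lies in $|2H|$, so $\alpha_{\mathfrak S_5}(X)=2$ too.

Write $\pi\colon X\to\mathbb P^2$ for the blow-up of the points $(1:\pm1:\pm1)$, with exceptional divisor $E$. The group $\mathfrak S_4$ acts by signed permutations. Let $F$ be the fibre class of the conic bundle $\langle q_1,q_2\rangle$.

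Every subgroup other than $\mathfrak S_5,\mathfrak A_5,\mathfrak S_4$ is conjugate into one of the following groups, each of which has $\alpha\le1$.

- The group $C_5\rtimes C_4$. Its irreducible representations have dimension 1 or 4, while $h^0(H)=6$.
- The group $\mathfrak S_3\times C_2$. It preserves a line.
- The subgroup $\mathfrak A_4$ or a Sylow 2-subgroup of $\mathfrak S_4$. Each preserves a fibre of the conic bundle.

Let $G=\mathfrak S_4$, and let $F_1,F_2$ be the fibres $q_1=0$ and $q_2=0$. Then
$$\tfrac34(F_1+F_2)+\tfrac12E\in\mathcal D,$$
so $\alpha\le4/3$.

*Curves.* If $\pi(C)$ is a curve of degree at least 4, then $\tau(C)\le3/4$. Otherwise $C=E$, or $\pi(C)$ is $q_0=0$ or $xyz=0$. In these cases $C\cdot F\ge4$ and $H\cdot F=2$, so $\tau(C)\le1/2$.

*Points.* Let $1\le\lambda<4/3$ and $B=\lambda\pi_*D$. Then $\deg B<4$, and the log pull-back of $B$ is $\lambda D+(\lambda-1)E\ge\lambda D$. By Lemma 2.1 on $\mathbb P^2$, the set $\pi(\Sigma)$ has at most three points. So it consists of the coordinate points.

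Their stabilizers are non-abelian, so $\operatorname{mult}_PD\ge2/\lambda$ at each, by Lemma 2.3(a). The pencil $\langle z^2(x^2-y^2),\,x^2(y^2-z^2)\rangle$ has no fixed component. Its members pass through the four blown-up points and are singular at the coordinate points. Intersecting $D$ with the strict transform of a general member gives
$$8\ge6\operatorname{mult}_PD\ge12/\lambda>9.$$
Hence $\alpha=4/3$.

### 8.2. The quadric

The list of groups is due to [LPT]. We recover it while computing the values.

Let $k$ be the least length of an orbit of $G_1$ or $G_2$ on $\mathbb P^1$. A curve of bidegree $(a,b)$ has $\tau=2/\max(a,b)$. So orbits of fibres give $\alpha\le k/2$. This excludes cyclic and dihedral $G_i$. For $\mathfrak A_4,\mathfrak S_4,\mathfrak A_5$ the least orbit lengths are $4,6,12$.

By Goursat's lemma, $G_0\supset N_1\times N_2$ with $G_i/N_i\cong Q$. Either $N_1=N_2=1$, or $Q\in\{1,C_2,C_3,\mathfrak S_3\}$. It suffices to prove the lower bounds for $G_0$.

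*The case $N_1=N_2=1$.* If $G_0$ is diagonal, the diagonal is its only invariant curve of bidegree $(1,1)$. It is then $G$-invariant, and $\alpha\le1$.

Otherwise $G_0=\mathfrak A_5$ acts through the two distinct two-dimensional irreducible representations $U,U'$ of $\mathrm{SL}_2(\mathbb F_5)$. For $a,b\le3$, the representations $S^aU$ and $S^bU'$ are irreducible and self-dual. They are isomorphic only when $a=b\in\{0,3\}$. So there is exactly one invariant curve with $a,b\le3$, and it has bidegree $(3,3)$. This gives $\alpha\le3/2$ and settles the curve step. For $\lambda<3/2$, Lemma 2.1 with $\mathcal O(1,1)$ gives $|\Sigma|\le4$, whereas orbits have length at least 12. So $\alpha=3/2$.

*The case $Q=1$.* Let $\lambda<k/2$. A fibre of the first projection has coefficient less than 1 in $\lambda D$. The rest of $\lambda D$ cuts on it a $G_2$-invariant divisor of degree $2\lambda<k$, whose multiplicities are therefore less than 1. Inversion of adjunction gives $\alpha=k/2$.

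In the remaining cases, a $G_0$-prime curve that is not a union of fibres meets a general fibre in free $N_i$-orbits. So every $G_0$-prime curve has $\max(a,b)\ge\min(k,|N_1|)$. Also, the orbit of $(P_1,P_2)$ has length at least $|G_1P_1|\cdot|N_2P_2|$, and symmetrically.

*The case $Q=C_2$.* Here $G_i=\mathfrak S_4$ and $N_i=\mathfrak A_4$, so $\tau\le1/3$. Orbits have length at least $\min(6\cdot6,\,8\cdot4)=32$, which exceeds $h^0(\mathcal O(4,4))=25$. Lemma 2.1 gives $\alpha=3$.

*The cases $Q=C_3$ and $Q=\mathfrak S_3$.* Here $N_i=C_2^2$, so $\tau\le1/2$. A point with an $N_i$-orbit of length 2 has a $G_i$-orbit of length 6. So orbits on $X$ have length at least $12>h^0(H)=9$, and $\alpha\ge2$.

For $Q=C_3$ we have $k=4$, so $\alpha=2$. For $Q=\mathfrak S_3$, match the three branch points on $\mathbb P^1/N_1$ with those on $\mathbb P^1/N_2$ according to their stabilizers in $Q$. The graph of the resulting isomorphism is $G$-invariant. It pulls back to a curve of bidegree $(4,4)$, so $\alpha=2$.

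### 8.3. The plane

The groups with no invariant curve of degree at most 3 are the four listed in (9), by [MP]. The values $4/3$ for $\mathrm{PSL}_2(\mathbb F_7)$ and $2$ for $\mathfrak A_6$ are in [Ch].

Both Hessian groups preserve a sextic. All their invariant curves have degree divisible by 3, and hence at least 6. This gives $\alpha\le2$ and settles the curve step.

For $\lambda<2$, the set $\Sigma$ imposes independent conditions on cubics, so $|\Sigma|\le10$. The points with non-trivial stabilizer in the normal subgroup $C_3^2$ form one orbit of length 12. So a non-empty $\Sigma$ has nine points. It then lies on a unique cubic, which is invariant. This contradiction gives $\alpha=2$ and completes the proof of Theorem A. ∎

## 9. Proofs of the corollaries

For Corollary C it remains to realize $5/3$. Take $t^2=z^3+xy(x^4+y^4)$, with $G$ generated by $\operatorname{diag}(i,-i)$ and the swap of $x,y$.

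For Corollary D, the case $d\ge2$ follows from Theorem A. Let $d=1$, and suppose $\alpha_G(X)>1$. Consider the set of zeros in $\mathbb P^1$ of those of $f_4,f_6$ that are not identically zero. It is invariant, so it is not a single point. If it had two points, $G$ would swap them and (E1) would hold. So it has at least three points, and $\operatorname{Aut}(X)$ is finite.

Hence a suitable $G$ exists exactly when $\operatorname{Aut}(X)$ is finite and satisfies the conditions of Theorem B. For this group, (E1) is excluded by finiteness, and (E3) is excluded because $-I\in\operatorname{Aut}(X)$. ∎
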